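# Layer Potentials and Boundary-Value Problems in Besov Spaces from a Single Dyadic Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton and Mayboroda proved that the Newton, double layer and single layer potentials of an elliptic operator with rough $t$-independent coefficients are bounded on weighted Lebesgue and Besov spaces, for a hexagon of exponents. We give a short proof that treats all exponents $0<p\le\infty$ at once. It uses no interpolation theorem, no atomic decomposition and no $L^2(\mathbb R^n)$ theory of layer potentials. The same argument gives their extrapolation theorem for the inhomogeneous Dirichlet and Neumann problems.

## 1. Introduction

This paper concerns the operator $-\operatorname{div}A\nabla$ in the half-space $U=\{(x,t):x\in\mathbb R^n,\ t>0\}$, $n\ge1$. Throughout, $A=A(x)$ is a measurable complex matrix, independent of $t$, such that for some $\Lambda\ge\lambda>0$,
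$$\operatorname{Re}\bar\xi\cdot A\xi\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad(\xi\in\mathbb C^{n+1}).$$
Our goal is a simple proof of the central theorem of Barton and Mayboroda [BM16, Theorem 3.1], which bounds the three potentials associated to this operator.

### 1.1. History of the problem

For the Laplacian in Lipschitz domains, the theory in Besov spaces goes back to [JK95, FMM98]. Rough $t$-independent coefficients were treated in [BM16]. There the Newton potential is estimated separately for $p\le1$ and $1\le p<p^+$, and the range is completed by duality and interpolation. The layer potentials require three more arguments, for $p$ near $2$, for $p\le1$ and for $p=\infty$, followed by another interpolation. The case $p=\infty$ uses Rosén's $L^2$ bounds [Ros13]. Well-posedness is then derived from trace theorems, a Green's formula, invertibility of boundary operators, and the extrapolation theorem of [AM14].

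Amenta and Auscher [AA18] gave another approach to the layer potentials, valid also for systems. It rests on the functional calculus of perturbed Dirac operators and does not address inhomogeneous equations. For real coefficients, the Dirichlet problem has recently been studied in very general domains by means of harmonic measure and the maximum principle [BMP26a, BMP26b].

### 1.2. The nature of the argument

Suppose $u$ is a solution near a unit cube. On a horizontal layer of thickness $\delta$, the $L^p$ mean of the Whitney averages of $\nabla u$ is at most about $\delta^{-a(p)}$, for an explicit $a(p)$. We apply this fact twice to each pair of separated dyadic cubes: to the equation in one cube, and to the transposed equation in the other. The energy estimate links the two, and a geometric series sums over the scales. The two applications produce the left and right sides of the hexagon.

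Several ingredients are known.

- The estimate on slices is from [AAAHK11]. It is combined with Hölder continuity in a similar way in [BM16, Chapter 6], in order to bound vertical translations.
- Obtaining off-diagonal bounds by duality is familiar from the construction of Green's functions [HK07]. The decomposition into separated pairs of cubes is standard.
- The expression of layer potentials through the Newton potential is developed in [Bar17]. Extension results like Lemma 5.3 are in [Usp61, Bar16b].
- In Section 6, localization by duality is in the spirit of [KP93, FL24]. Uniqueness is derived from the transposed problem, as in [Bar16a].

No result of [BM16] is used in the proofs.

### 1.3. Outline of the paper

Section 2 fixes terminology and Section 3 states the theorems. The boundedness theorem is proved in Sections 4 and 5. Section 6, which is not needed for that theorem, proves the extrapolation theorem.

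## 2. Definitions

The dot product is bilinear, and $\nu=-e_{n+1}$. We write $\langle F\rangle_{q,E}=(|E|^{-1}\int_E|F|^q)^{1/q}$. A *test field* is a bounded vector field with compact support in $U$. The conjugate exponent of $p$ is $p'$, with $p'=\infty$ if $p\le1$. We put
$$\sigma=n(1/p-1)_+,\qquad\text{so that}\qquad n/p+n/p'=n+\sigma .$$

### 2.1. Function spaces

For $0<p\le\infty$ and $1\le q\le\infty$, let
$$\|F\|_{L(p,\theta,q)}=\big\|t^{1-\theta}\langle F\rangle_{q,B((x,t),t/2)}\big\|_{L^p(U,\,dx\,dt/t)},\qquad \|u\|_{\dot W(p,\theta,q)}=\|\nabla u\|_{L(p,\theta,q)}.$$

Let $\mathcal Q_i$ be the set of dyadic cubes of side $2^i$ in $\overline U$. The *layer* $U_j=\mathbb R^n\times[2^{j+1},2^{j+2})$ is the union of two rows of cubes of $\mathcal Q_j$. Call this family of Whitney cubes $\mathcal G_j$, and set
$$[F]_{p,q,j}=\Big(\sum_{Q\in\mathcal G_j}2^{jn}\langle F\rangle_{q,Q}^p\Big)^{1/p},$$
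with a supremum if $p=\infty$. Covering balls by cubes and conversely shows that $\|F\|_{L(p,\theta,q)}$ is comparable to the $\ell^p(\mathbb Z)$ norm of $2^{j(1-\theta)}[F]_{p,q,j}$. Hölder's inequality, or the inclusion $\ell^p\subset\ell^1$ if $p<1$, gives
$$\int_{U_j}|F||G|\le 2^{j(1-\sigma)}[F]_{p,q,j}[G]_{p',q',j}.\tag{2.1}$$
If $r=\min(1,p)$, then $[\,\cdot\,]_{p,q,j}^r$ is subadditive. Young's inequality in $\ell^{p/r}$ therefore shows that, for $\varepsilon>0$,
$$2^{j(1-\theta)}[F_k]_{p,q,j}\lesssim2^{-\varepsilon|j-k|}y_k\ \text{ for all }j,k\quad\Longrightarrow\quad\Big\|\sum_kF_k\Big\|_{L(p,\theta,q)}\lesssim\|y\|_{\ell^p}.\tag{2.2}$$

For a distribution $h$ on $\mathbb R^n$, let $h_k$ be its Littlewood–Paley piece with frequencies $2^{-k-1}\le|\xi|\le2^{-k+1}$. The norm of $h$ in $\dot B^{p,p}_\theta$ is the $\ell^p$ norm of $2^{-k\theta}\|h_k\|_{L^p}$. For $\sigma<\theta<1$ we use the usual representatives: $g=\sum g_k$ for $g\in\dot B^{p,p}_{\theta-1}$, and $\nabla h=\sum\nabla h_k$ for $h\in\dot B^{p,p}_\theta$, as tempered distributions. The last identity is automatic if $|h(y)|\lesssim(1+|y|)^\beta$ for some $\beta<1$.

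Peetre's inequality [Tri83, Sections 1.3.1 and 1.4.1] states that if $M>n/p$, then
$$\|h_k^*\|_{L^p}\lesssim\|h_k\|_{L^p},\qquad h_k^*(x)=\sup_y\frac{|h_k(y)|+2^k|\nabla h_k(y)|}{(1+2^{-k}|x-y|)^M}.\tag{2.3}$$

### 2.2. Elliptic equations

By Meyers's theorem [Mey63], there is a $p^+>2$ with the following property. If $2\le s<p^+$, $P$ is a cube, and $u\in W^{1,2}(2P)$ solves $\operatorname{div}A\nabla u=\operatorname{div}F$ or $\operatorname{div}A^*\nabla u=\operatorname{div}F$, then
$$\langle\nabla u\rangle_{s,P}\lesssim\langle\nabla u\rangle_{2,2P}+\langle F\rangle_{s,2P}.\tag{2.4}$$
We let $p^+$ be any finite number with this property, and put $p^-=(p^+)'$.

The *De Giorgi–Nash–Moser condition* with exponent $\alpha\in(0,1]$ requires that solutions of $\operatorname{div}A\nabla u=0$ in a ball $2B$ satisfy
$$|u(X)-u(X')|\lesssim(|X-X'|/\operatorname{diam}B)^\alpha\langle u\rangle_{2,2B},\qquad X,X'\in B.\tag{2.5}$$
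By covering, the dilation factor $2$ in (2.4) and (2.5) may be replaced by any factor greater than $1$. By conjugation, hypotheses on $A^*$ are equivalent to the same hypotheses on $A^T$.

Consider three choices of a domain $\Omega$ and a class $\mathcal C$ of test functions:

- whole space: $\Omega=\mathbb R^{n+1}$ and $\mathcal C=C_0^\infty(\mathbb R^{n+1})$;
- Dirichlet: $\Omega=U$ and $\mathcal C=C_0^\infty(U)$;
- Neumann: $\Omega=U$ and $\mathcal C=C_0^\infty(\mathbb R^{n+1})|_U$.

For $F\in L^2(\Omega)$, the Lax–Milgram lemma gives a unique $TF=\nabla u$ in the $L^2$ closure of $\nabla\mathcal C$ such that
$$\int_\Omega(A\nabla u-F)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal C.\tag{2.6}$$
We call $T$ an *energy operator*, and write $T_0$ for the whole-space one. Each is bounded on $L^2(\Omega)$. Its transpose $T'$ is the energy operator of the same type for $A^T$.

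*Remark.* It suffices to assume (2.4) for $F=0$. Indeed, by [She05, Theorem 3.1], an $L^2$-bounded operator such that $\langle TF\rangle_{s,B}\lesssim\langle TF\rangle_{2,2B}$ whenever $F$ vanishes on the ball $4B$ is bounded on $L^r$ for $2<r<s$. This applies to $T_0$, and $\nabla u-T_0(\mathbf 1_{2P}F)$ is the gradient of a solution of the homogeneous equation in $2P$.

### 2.3. Layer potentials

Suppose that $A$ and $A^*$ satisfy (2.5). Let $\gamma_X(Y)=\overline{\Gamma_X^{A^*}(Y)}=\Gamma^A_Y(X)$ be the fundamental solution [HK07, Ros13]. We use only its defining properties: $\gamma_X\in W^{1,1}_{\rm loc}$,
$$\int\nabla\gamma_X\cdot A\nabla\varphi=\varphi(X)\quad(\varphi\in C_0^\infty),\qquad\int_{r<|Y-X|<2r}|\nabla\gamma_X|^2\lesssim r^{1-n},\tag{2.7}$$
and the same for $X\mapsto\gamma_X(Y)$ with $A^T$ in place of $A$. For test fields $F$ and bounded, compactly supported $f$ and $g$, set
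$$\Pi F(X)=\int_U\nabla\gamma_X\cdot F,$$
$$\mathcal Df(X)=\int_{\mathbb R^n}\nu\cdot A^T\nabla\gamma_X(y,0)f(y)\,dy,\qquad\mathcal Sg(X)=\int_{\mathbb R^n}\gamma_X(y,0)g(y)\,dy .$$
For $\mathbb C^n$-valued $h$, also put $(\mathcal S\nabla_\|)h(X)=\int\nabla_\|\gamma_X(y,0)\cdot h(y)\,dy$, where $\nabla_\|$ is the gradient in the first $n$ variables.

As in [BM16], these operators are extended by continuity if $p<\infty$. If $p=\infty$, then $\Pi$ is extended by duality. The operators $\mathcal D$ and $\mathcal S\nabla_\|$ are then defined modulo constants on the Hölder space $\dot B^{\infty,\infty}_\theta$ by using $\gamma_X-\gamma_{X'}$ in the kernel, and $\mathcal S(\operatorname{div}h)=-(\mathcal S\nabla_\|)h$.

### 2.4. Boundary-value problems

Let $\sigma<\theta<1$. By (2.1), for compact $K\subset\mathbb R^n$ and $\varepsilon\le1$,
$$\int_{K\times(0,\varepsilon)}|F|\le C_K\,\varepsilon^{\theta-\sigma}\|F\|_{L(p,\theta,q)}.\tag{2.8}$$
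So functions in $\dot W(p,\theta,q)$ have traces in $L^1_{\rm loc}$.

Given $F\in L(p,\theta,q)$, we seek $u\in\dot W(p,\theta,q)$ with $\operatorname{div}A\nabla u=\operatorname{div}F$ in $U$. The *Dirichlet problem* prescribes $\operatorname{Tr}u=f\in\dot B^{p,p}_\theta$. The *Neumann problem* prescribes $g\in\dot B^{p,p}_{\theta-1}$ and requires
$$\int_U(A\nabla u-F)\cdot\nabla\varphi=\langle g,\varphi(\cdot,0)\rangle\qquad(\varphi\in C_0^\infty(\mathbb R^{n+1})).$$
A problem is *well-posed* if it always has a unique solution (up to constants in the Neumann case), with norm controlled by the norms of the data.

Let $\widetilde NG(x)=\sup_{|x-y|<t}\langle G\rangle_{2,B((y,t),t/2)}$. We say that the Dirichlet or Neumann problem for $A$ satisfies the *endpoint estimate at $p_0$* if every solution of $\operatorname{div}A\nabla w=0$ with $\nabla w\in L^2(U)$ satisfies, respectively,
$$\|\widetilde N(\nabla w)\|_{L^{p_0}}\lesssim\|\nabla_\|\operatorname{Tr}w\|_{L^{p_0}}\qquad\text{or}\qquad\|\widetilde N(\nabla w)\|_{L^{p_0}}\lesssim\|\nu\cdot A\nabla w\|_{L^{p_0}}.\tag{2.9}$$
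This is part of what [BM16] calls compatible well-posedness of $(D)^A_{p_0,1}$ or $(N)^A_{p_0,1}$.

## 3. The main theorems

**Theorem 3.1.** *Suppose that $A$ and $A^*$ satisfy (2.5). Put $a(p)=(1-\alpha)(1-p^+/p)_+$. Let $p^-<q<p^+$, $0<p\le\infty$ and*
$$a(p')+\sigma<\theta<1-a(p).\tag{3.1}$$
*Then*
$$\|\Pi F\|_{\dot W(p,\theta,q)}\le C\|F\|_{L(p,\theta,q)},$$
$$\|\mathcal Df\|_{\dot W(p,\theta,q)}\le C\|f\|_{\dot B^{p,p}_\theta},\qquad\|\mathcal Sg\|_{\dot W(p,\theta,q)}\le C\|g\|_{\dot B^{p,p}_{\theta-1}}.$$
*Here $C$ depends only on $n,\lambda,\Lambda$, the exponents, and the constants in (2.4) and (2.5).*

This is [BM16, Theorem 3.1]. Written out, (3.1) gives the four cases listed there:

| Range of $p$ | Range of $\theta$ |
|---|---|
| $n/(n+\alpha)<p\le1$ | $n(1/p-1)+1-\alpha<\theta<1$ |
| $1\le p\le p^-$ | $(1-\alpha)\frac{1/p-1/p^-}{1-1/p^-}<\theta<1$ |
| $p^-\le p\le p^+$ | $0<\theta<1$ |
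| $p^+\le p\le\infty$ | $0<\theta<\alpha+(1-\alpha)p^+/p$ |

Let $A^\sharp$ equal $A$ for $t>0$ and $JAJ$ for $t<0$, where $J(x,t)=(x,-t)$.

**Theorem 3.2.** *Suppose that $A$, $A^\sharp$ and their adjoints satisfy (2.5) with exponent $\alpha$. Fix either the Dirichlet or the Neumann problem. Suppose that for $A$ it satisfies the endpoint estimate at some $p_0\in(1,2]$. Then for $p^-<q<p^+$ the problem is well-posed:*

1. *for $A$, if $(\theta,1/p)$ lies in the quadrilateral with vertices $(\frac12,\frac12)$, $(1,1/p_0)$, $(1,1+\alpha/n)$, $(1-\alpha,1)$;*
2. *for $A^*$, in the quadrilateral with vertices $(0,0)$, $(\alpha,0)$, $(\frac12,\frac12)$, $(0,1/p_0')$;*
3. *for $A$, in the hexagon with vertices $(0,0)$, $(\alpha,0)$, $(1,1/p_0)$, $(1,1+\alpha/n)$, $(1-\alpha,1)$, $(0,1/p_1')$, provided that the endpoint estimate also holds for $A^*$ at $p_1\in(1,2]$.*

*The regions are open, except that the edge $p=\infty$, $0<\theta<\alpha$ is included in the last two.*

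This contains [BM16, Corollary 3.23] and its inhomogeneous version. No endpoint estimate in the lower half-space is required.

## 4. Solutions to elliptic equations on thin layers

We begin with the estimate on slices [AAAHK11, Proposition 2.1].

**Lemma 4.1.** *Let $u$ solve $\operatorname{div}A\nabla u=0$ in $2P$, where $P=I\times I'\subset\mathbb R^n\times\mathbb R$ is a cube. If $2\le s<p^+$, then $t\mapsto\nabla u(\cdot,t)$ is continuous from $I'$ to $L^s(I)$, and $\langle\nabla u(\cdot,t)\rangle_{s,I}\lesssim\langle\nabla u\rangle_{2,2P}$.*

*Proof.* Rescale so that $P$ has side $1$. Difference quotients of $u$ in $t$ are solutions. By Caccioppoli's inequality, $\partial_tu$ is therefore a solution with $\|\nabla\partial_tu\|_{L^2(\frac32P)}\lesssim\|\nabla u\|_{L^2(2P)}$. Now (2.4) bounds both $\nabla u$ and $\partial_t\nabla u$ in $L^s(P)$. Apply the fundamental theorem of calculus in $t$. ∎

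**Definition 4.2.** Let $T$ be an energy operator. A pair $(1/p,a)$ is *admissible* for $T$ if, for each $q\in(p^-,p^+)$,
$$[\mathbf 1_PTF]_{p,q,j}\lesssim2^{(i-j)a}\,2^{i(n/p-(n+1)/2)}\,\|TF\|_{L^2(2P\cap\Omega)}\tag{4.1}$$
whenever $P\in\mathcal Q_i$, $j\le i$, and $F\in L^2(\Omega)$ vanishes on $2P$.

The cube $P$ contains at most $2\cdot2^{(i-j)n}$ cubes of $\mathcal G_j$. By Hölder's inequality, the set of admissible pairs is therefore convex, and a pair remains admissible if either coordinate is increased.

**Lemma 4.3.** *Suppose that $A$ satisfies (2.5). Then $(1/p,a)$ is admissible for $T_0$ whenever $a>a(p)$.*

*Proof.* Fix $q$ and let $\max(2,q)\le s<p^+$. Here $T_0F=\nabla u$, where $u$ is a solution in $2P$, and we use nothing else about $u$. Normalize so that $i=0$ and $\|\nabla u\|_{L^2(2P)}=1$. Put $\delta=2^j$.

By Lemma 4.1,
$$[\mathbf 1_P\nabla u]_{s,q,j}^s\le\delta^{-1}\int_{P\cap U_j}|\nabla u|^s\lesssim1.$$
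Next let $Q\in\mathcal G_j$, $Q\subset P$. By (2.4) and Caccioppoli's inequality, followed by (2.5) and Poincaré's inequality,
$$\langle\nabla u\rangle_{q,Q}\lesssim\delta^{-1}\operatorname{osc}_{\frac32Q}u\lesssim\delta^{\alpha-1}.\tag{4.2}$$
These two bounds are (4.1) for the pairs $(1/s,0)$ and $(0,1-\alpha)$. Hölder's inequality gives (4.1) for $(1/p,(1-\alpha)(1-s/p)_+)$. Take $s$ close to $p^+$. ∎

## 5. Boundedness of integral operators

The following theorem is the main step.

**Theorem 5.1.** *Let $T$ be an energy operator and let $p^-<q<p^+$. Suppose that $(1/p,a)$ is admissible for $T$ and $(1/p',a')$ is admissible for $T'$. Put $b=a'+\sigma$ and assume $a+b<1$. Then for every test field $F$ supported in $U_k$,*
$$[TF]_{p,q,j}\lesssim2^{(m-j)a-(m-k)(1-b)}[F]_{p,q,k},\qquad m=\max(j,k).\tag{5.1}$$
*If $b<\theta<1-a$, then $\|TF\|_{L(p,\theta,q)}\lesssim\|F\|_{L(p,\theta,q)}$ for all test fields $F$.*

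*Proof.* Write $[\,\cdot\,]_j$ for $[\,\cdot\,]_{p,q,j}$, and let $\widehat P$ be the dyadic parent of $P$. Telescoping along the ancestors of each cube gives, in $U$,
$$TF=\sum_{P\in\mathcal Q_m}\mathbf 1_PT(\mathbf 1_{3P}F)+\sum_{i\ge m}\ \sum_{P\in\mathcal Q_i}\mathbf 1_PT(\mathbf 1_{3\widehat P\setminus3P}F).\tag{5.2}$$

*The first sum.* If $P\in\mathcal Q_m$ meets $U_j$ and $3P$ meets $U_k$, then $|j-k|\le1$. In that case each $Q\in\mathcal G_j$ interacts with boundedly many $R\in\mathcal G_k$, and conversely. Moreover,
$$\|T(\mathbf 1_RF)\|_{L^q(Q)}\lesssim\|F\|_{L^q(R)}.$$
For $q\ge2$ this follows from (2.4) and the $L^2$ bound for $T$. For $q<2$ it follows by transposition. So the first sum satisfies (5.1).

*The second sum.* Let $P,R\in\mathcal Q_i$ with $R\subset3\widehat P\setminus3P$, and put $F_R=\mathbf 1_RF$. The cubes $2P$ and $2R$ have disjoint interiors. Let $G$ be supported in $2P\cap\Omega$, with $\|G\|_{L^2}=1$. By (2.1), and by (4.1) for $T'$ on $R$,
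$$\Big|\int TF_R\cdot G\Big|=\Big|\int F_R\cdot T'G\Big|\lesssim2^{k(1-\sigma)}\,2^{(i-k)a'}\,2^{i(n/p'-(n+1)/2)}\,[F_R]_k.$$
This bounds $\|TF_R\|_{L^2(2P\cap\Omega)}$. Insert the bound in (4.1) for $T$ on $P$. Since $n/p+n/p'=n+\sigma$, the result is
$$[\mathbf 1_PTF_R]_j\lesssim2^{(i-j)a-(i-k)(1-b)}[F_R]_k.$$
Each $P$ is paired with at most $6^{n+1}$ cubes $R$, and conversely. Taking $\ell^p$ norms over $P$, we see that the $i$th term of (5.2) has $[\,\cdot\,]_j$ norm at most
$$C\,2^{(i-j)a-(i-k)(1-b)}[F]_k .$$
Because $a+b<1$, these bounds decay geometrically in $i$. This proves (5.1).

Finally, for any test field $F$, (5.1) may be rewritten as
$$2^{j(1-\theta)}[T(\mathbf 1_{U_k}F)]_j\lesssim2^{-(m-j)(1-a-\theta)-(m-k)(\theta-b)}\;2^{k(1-\theta)}[F]_k.$$
The last assertion now follows from (2.2). ∎

The bound extends to all $F\in L(p,\theta,q)$. Indeed, if $G$ is a test field, then $|\int F\cdot T'G|\le C_G\|F\|_{L(p,\theta,q)}$ for test fields $F$. Choosing signs and using monotone convergence, we get
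$$\int_U|F||T'G|\le C_G\|F\|_{L(p,\theta,q)}\qquad\text{for all }F.\tag{5.3}$$
Let $F_m\to F$ almost everywhere, where the $F_m$ are test fields with $|F_m|\le|F|$. By (5.3) and the uniform bound, $TF_m$ converges weakly in $L^q_{\rm loc}(U)$. The limit $TF$ obeys the same bound by Fatou's lemma. This is the extension by continuity if $p<\infty$, and by duality if $p=\infty$.

For the rest of this section we assume the hypotheses of Theorem 3.1.

### 5.1. Boundedness of the Newton potential

Apply Lemma 4.3 to $A$ and $A^T$. By Theorem 5.1, $T_0$ is bounded on $L(p,\theta,q)$ in the whole range (3.1). The bound for $\Pi$ thus reduces to the standard fact that $\nabla\Pi=T_0$. We include a proof that covers $n=1$.

**Lemma 5.2.** *If $F$ is a test field and $\nabla u=T_0F$, then $u-\Pi F$ is constant almost everywhere.*

*Proof.* Let $X$ be a Lebesgue point of $u$ and $|\nabla u|^2$, and write $\gamma=\gamma_X$. Let $m_rw$ be the mean of $w$ on $E_r=B(X,2r)\setminus B(X,r)$. Let $\chi_r$ be a standard cutoff, equal to $1$ on $B(X,r)$ and supported in $B(X,2r)$. For $2\varepsilon<R$, put
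$$w^\flat=w-\chi_\varepsilon(w-m_\varepsilon w)-(1-\chi_R)(w-m_Rw).$$
This function equals $m_\varepsilon w$ near $X$ and $m_Rw$ near infinity. By Poincaré's inequality, $\|\nabla w^\flat\|_{L^2(E_r)}\lesssim\|\nabla w\|_{L^2(E_r)}$ for $r=\varepsilon,R$.

Test (2.7) with $u^\flat-m_Ru$, and (2.6) with $\gamma^\flat-m_R\gamma$. The integrands $\nabla\gamma\cdot A\nabla u^\flat$ and $\nabla\gamma^\flat\cdot A\nabla u$ agree off the two annuli. Hence
$$\Big|m_\varepsilon u-m_Ru-\int\nabla\gamma^\flat\cdot F\Big|\lesssim\sum_{r=\varepsilon,R}r^{(1-n)/2}\|\nabla u\|_{L^2(E_r)}.$$
As $\varepsilon\to0$ and $R\to\infty$, the right side tends to zero and the integral tends to $\Pi F(X)$. So $u(X)-\Pi F(X)=\lim_Rm_Ru$. This limit is independent of $X$: for large $R$, moving the center changes $m_Ru$ by at most $CR^{(1-n)/2}\|\nabla u\|_{L^2(|Y|>R/2)}$. ∎

### 5.2. Boundedness of the double and single layer potentials

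We now write both layer potentials as Newton potentials. Fix $\rho$ with $\widehat\rho\in C_0^\infty(B(0,1))$ and $\int\rho=1$. Given $h$ on $\mathbb R^n$, put $H(\cdot,t)=\rho_t*h$, where $\rho_t=t^{-n}\rho(\cdot/t)$.

**Lemma 5.3.** *If $\sigma<\theta<1$, then $\|\nabla H\|_{L(p,\theta,\infty)}\lesssim\|h\|_{\dot B^{p,p}_\theta}$. Also, $\|\nabla\Delta^{-1}g\|_{\dot B^{p,p}_\theta}\lesssim\|g\|_{\dot B^{p,p}_{\theta-1}}$.*

*Proof.* On $U_j$, the function $\rho_t*h_k$ vanishes unless $k>j$. For such $k$, and for $(x,t')$ and $(y,t)$ in the same cube of $\mathcal G_j$,
$$|\nabla_{y,t}(\rho_t*h_k)(y)|\le\int(1+|z|)\,|\rho(z)|\,|\nabla h_k(y-tz)|\,dz\lesssim2^{-k}h_k^*(x).$$
Thus (2.3) gives
$$2^{j(1-\theta)}[\nabla(\rho_t*h_k)]_{p,\infty,j}\lesssim2^{-(k-j)(1-\theta)}\,2^{-k\theta}\|h_k\|_{L^p},$$
and (2.2) applies. The second claim follows from (2.3) and the bound $|\nabla\Delta^{-1}g_k|\lesssim2^kg_k^*$. ∎

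**Lemma 5.4.** *Suppose that $|h(y)|\lesssim(1+|y|)^\beta$ for some $0\le\beta<\alpha$. Let $\eta_R$ be a standard cutoff, equal to $1$ on $B(0,R)\subset\mathbb R^{n+1}$ and supported in $B(0,2R)$. Put $\zeta_R=\eta_R\mathbf 1_{t>1/R}$. Then, pointwise in $U$ and modulo constants,*
$$\mathcal Dh=-H+\lim_{R\to\infty}\Pi(\zeta_RA\nabla H),\qquad(\mathcal S\nabla_\|)h=\lim_{R\to\infty}\Pi\big(\zeta_R(-\partial_tH,\operatorname{div}_\|H)\big)$$
*for scalar and $\mathbb C^n$-valued $h$, respectively. If $g=\operatorname{div}h$ is bounded and compactly supported, then $\mathcal Sg=-(\mathcal S\nabla_\|)h$ modulo constants.*

*Proof.* Fix $X,X'\in U$ and put $\gamma=\gamma_X-\gamma_{X'}$. Constants in this proof may depend on $X$, $X'$ and $h$. For large $|Y|$, apply (2.5), Poincaré's inequality and (2.7) to $Z\mapsto\gamma_Z(Y)$ in $B(0,|Y|/2)$. This gives $|\gamma(Y)|\lesssim|Y|^{1-n-\alpha}$. By Caccioppoli's inequality and Lemma 4.1, for large $R$,
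$$\int_{R<|Y|<2R}|\nabla\gamma|\lesssim R^{1-\alpha},\qquad\sup_{|t|\le1}\int_{R<|y|<2R}|\nabla\gamma(y,t)|\,dy\lesssim R^{-\alpha}.\tag{5.4}$$
In particular, the integrals defining the differences of $\mathcal Dh$ and $(\mathcal S\nabla_\|)h$ converge absolutely.

For smooth, compactly supported $\varphi$ and small $\varepsilon>0$, we have
$$\int_{t=\varepsilon}(\nu\cdot A^T\nabla\gamma)\,\varphi=\int_{t>\varepsilon}\nabla\gamma\cdot A\nabla\varphi-\varphi(X)+\varphi(X'),$$
$$\int_{t=\varepsilon}\nabla_\|\gamma\cdot\varphi=\int_{t>\varepsilon}\nabla\gamma\cdot(-\partial_t\varphi,\operatorname{div}_\|\varphi).$$
For the first identity, test (2.7) with $\varphi$ times a piecewise linear approximation of $\mathbf 1_{t>\varepsilon}$, and use the continuity in Lemma 4.1. The second is an integration by parts, since the field on the right is divergence free.

Take $\varphi=\eta_RH$ and $\varepsilon=1/R$. We have $|H(Y)|\lesssim(1+|Y|)^\beta$, so by (5.4) the terms containing $\nabla\eta_R$ are $O(R^{\beta-\alpha})$. Also $H(\cdot,\varepsilon)\to h$ almost everywhere. By Lemma 4.1 and (5.4), the left sides converge to the corresponding integrals of $h$ at $t=0$. This proves the two formulas.

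Finally, on $\mathbb R^n$,
$$\int\eta_R(\gamma g+\nabla_\|\gamma\cdot h)=-\int\gamma\,h\cdot\nabla_\|\eta_R=O(R^{\beta-\alpha}),$$
which gives the last claim. ∎

*End of the proof of Theorem 3.1.* Let $h\in\dot B^{p,p}_\theta$ be as in Lemma 5.4. By Section 5.1 and Lemma 5.3, $H$ and the Newton potentials in Lemma 5.4 have $\dot W(p,\theta,q)$ norm at most $C\|h\|_{\dot B^{p,p}_\theta}$, uniformly in $R$. After subtracting constants, a subsequence of these potentials converges weakly in $W^{1,q}_{\rm loc}(U)$ and almost everywhere. By Fatou's lemma, $\mathcal Dh$ and $(\mathcal S\nabla_\|)h$ obey the same bound.

Apply this with $h=f$ and with $h=\nabla\Delta^{-1}g$. If $f$ and $g$ are bounded and compactly supported, then $h$ is bounded, because $\nabla\Delta^{-1}g=c_n(y/|y|^n)*g$. If $p=\infty$, the growth condition holds for all data, with $\beta=\theta<\alpha$. Together with the second claim of Lemma 5.3, this gives the bounds for $\mathcal D$ and $\mathcal S$. ∎

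## 6. Well-posedness of boundary-value problems

In this section $A$, $A^\sharp$ and their adjoints satisfy (2.5), and $T$ is the Dirichlet or Neumann energy operator. We prove Theorem 3.2 by applying Theorem 5.1 to $T$.

### 6.1. Estimates at the boundary

**Lemma 6.1.** *The pairs $(0,1-\alpha)$ and $(\frac12,\frac12)$ are admissible for $T$. If the endpoint estimate holds at $p_0\in(1,2]$, then so is $(1/p_0,0)$.*

*Proof.* If $P$ does not touch $\partial U$, then $2P\subset U$ and the proof of Lemma 4.3 applies. So let $P=I\times[0,1)$ and $\nabla u=TF$, with $F=0$ on $2P$ and $\|\nabla u\|_{L^2(2P\cap U)}=1$. Every Whitney cube $Q\subset P$ has $2Q\subset\frac54P\cap U$, and $\langle\nabla u\rangle_{q,Q}\lesssim\langle\nabla u\rangle_{2,2Q}$ by (2.4). Summing squares gives the pair $(\frac12,\frac12)$.

Reflect $u$ across $\partial U$, oddly in the Dirichlet case and evenly in the Neumann case. The result is a solution for $A^\sharp$ in the union of $2P\cap\overline U$ and its mirror image. So (4.2) holds, which gives the pair $(0,1-\alpha)$.

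Now assume (2.9). We first claim that for test fields $\Phi$ supported in $U_k$,
$$[T\Phi]_{p_0,2,j}\lesssim[\Phi]_{p_0,2,k}\qquad\text{for all }j,k.\tag{6.1}$$
For $\nabla z=T_0\Phi$ in place of $T\Phi$, this follows from (5.1) with $a=0$ and $b=1-\alpha$. (For $q=2$ these exponents come from the proof of Lemma 4.3 with $s=2$.) Letting $j\to-\infty$ and using Lemma 4.1, we get $\|\nabla z(\cdot,0)\|_{L^{p_0}}\lesssim[\Phi]_{p_0,2,k}$. The difference $\nabla w=T_0\Phi-T\Phi$ is the gradient of a finite-energy solution in $U$ with the same Dirichlet or Neumann data as $z$. Since $[\nabla w]_{p_0,2,j}\lesssim\|\widetilde N(\nabla w)\|_{L^{p_0}}$, (2.9) gives (6.1).

It remains to show that $[\mathbf 1_{\frac54P}\nabla u]_{p_0,2,j}\lesssim1$ for all $j$. Let $G$ be a test field supported in $\frac54P\cap U_j$ with $2^j[G]_{p_0',2,j}\le1$. By duality it suffices to prove $|\int G\cdot\nabla u|\lesssim1$.

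Put $\nabla v=T'G$. By (2.1) and (6.1), $|\int\Phi\cdot\nabla v|\lesssim\|\Phi\|_{L^\infty}$ for $\Phi$ supported in $2P\cap U_k$. Thus $\int_{2P\cap U_k}|\nabla v|\lesssim1$, and the Cauchy–Schwarz inequality gives
$$\int_{2P\cap U}|\nabla v|^{1/2}\lesssim\sum_{k<0}2^{k/2}\lesssim1.$$
Solutions in a ball $2B$ satisfy $\langle\nabla v\rangle_{2,B}\lesssim\langle\nabla v\rangle_{r,2B}$ for some $r<2$, by the Caccioppoli and Sobolev–Poincaré inequalities. Such an inequality, valid on all balls, implies the same inequality for every $r>0$ [IN85, Theorem 2]. Apply this with $r=1/2$ to the reflection of $v$, away from the support of $G$ and its mirror image. We obtain
$$\|\nabla v\|_{L^2(E)}\lesssim1,\qquad E=U\cap(\tfrac74P\setminus\tfrac32P).$$
Normalize $u$ and $v$ to have zero trace (Dirichlet) or zero mean on $E$ (Neumann). By Poincaré's inequality, both are bounded in $W^{1,2}(E)$. Let $\eta$ be a cutoff equal to $1$ on $\frac32P$ and supported in $\frac74P$. Testing the equation for $v$ with $\eta u$, and the equation for $u$ with $\eta v$, gives
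$$\int G\cdot\nabla u=\int_E\big(u\,A\nabla\eta\cdot\nabla v-v\,A\nabla u\cdot\nabla\eta\big)=O(1).\qquad∎$$

### 6.2. Existence and uniqueness

For uniqueness we need an approximation lemma that does not involve $A$.

**Lemma 6.2.** *Let $1\le p\le\infty$, $1<q<\infty$ and $0<\theta<1$. Let $w\in\dot W(p,\theta,q)$, with $\operatorname{Tr}w=0$ in the Dirichlet case. If $\Phi\in L(p',1-\theta,q')$ and $\int_U\Phi\cdot\nabla\varphi=0$ for all $\varphi\in\mathcal C$, then $\int_U\Phi\cdot\nabla w=0$.*

*Proof.* Write $\|\cdot\|$ and $\|\cdot\|'$ for the norms in $L(p,\theta,q)$ and $L(p',1-\theta,q')$. These spaces are paired by (2.1). Consider boxes $B=3I\times(0,2^i)$, where $I\subset\mathbb R^n$ is a dyadic cube of side $2^i$. Let $m_B$ be the mean of $w$ over the top half of $B$. Put $c_B=m_B$ in the Neumann case and $c_B=0$ in the Dirichlet case. We claim that
$$\|\mathbf 1_B(w-c_B)\|\lesssim2^i\,\|\mathbf 1_B\,(2^{-i}t)^{\theta/2}\,\nabla w\|.\tag{6.2}$$
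Poincaré's inequality along vertical chains of Whitney cubes gives
$$[\mathbf 1_B(w-m_B)]_{p,q,j}\lesssim\sum_{k\ge j}2^k[\mathbf 1_B\nabla w]_{p,q,k}.$$
Since $\theta<1$, Young's inequality yields $\|\mathbf 1_B(w-m_B)\|\lesssim\|\mathbf 1_B\,t\nabla w\|$. If $\operatorname{Tr}w=0$, then integration in $t$ and (2.1) give
$$|m_B|\lesssim2^i\langle\nabla w\rangle_{1,B}\lesssim2^{i(\theta-n/p)}\|\mathbf 1_B(2^{-i}t)^{\theta/2}\nabla w\|.$$
As $\|\mathbf 1_B\|\approx2^{i(1-\theta+n/p)}$, (6.2) follows in both cases.

First let $i\to+\infty$, with $0\in I$. Let $\eta$ be a standard cutoff, equal to $1$ for $|X|\le2^{i-1}$ and supported in $|X|\le2^i$. By (6.2),
$$\int|\Phi|\,|w-c_B|\,|\nabla\eta|\lesssim\|\mathbf 1_{|X|>2^{i-1}}\Phi\|'\;\|\mathbf 1_B(2^{-i}t)^{\theta/2}\nabla w\|.$$
Both factors are bounded. One tends to zero by dominated convergence, since $p$ or $p'$ is finite. So $\int\Phi\cdot\nabla(\eta(w-c_B))\to\int\Phi\cdot\nabla w$, and we may assume that $w$ has bounded support.

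Now let $i\to-\infty$. Choose smooth functions $\varphi_B$ on $\overline U$, supported in the closed boxes of height $2^i$, with $|\nabla\varphi_B|\lesssim2^{-i}$ and $\sum\varphi_B=1$ near $\partial U$. Put
$$w_i=\sum_B\varphi_Bc_B+\Big(1-\sum_B\varphi_B\Big)w .$$
The first term is in $\mathcal C$, and the second is a $W^{1,q}$ function with compact support in $U$. Hence $\int\Phi\cdot\nabla w_i=0$. Since $w-w_i=\sum\varphi_B(w-c_B)$, (6.2) and the bounded overlap of the boxes give
$$\Big|\int\Phi\cdot\nabla(w-w_i)\Big|\lesssim\|\mathbf 1_{t<2^i}\Phi\|'\;\|\mathbf 1_{t<2^i}\nabla w\|\to0.\qquad∎$$

*Proof of Theorem 3.2.* Apply Lemma 6.1 to $T$ and $T'$, and take convex combinations of admissible pairs. In case 3, this allows
$$a=(1-\alpha)(1-p_0/p)_+,\qquad a'=(1-\alpha)(1-p_1/p')_+,$$
and the region $a'+\sigma<\theta<1-a$ is the stated hexagon. In case 1, use the segment from $(\frac12,\frac12)$ to $(1/p_0,0)$ for $T$, with $a=0$ for $p\le p_0$. Use the segment from $(0,1-\alpha)$ to $(\frac12,\frac12)$ for $T'$. This gives the first quadrilateral. Case 2 follows by exchanging $T$ and $T'$ and conjugating. In each case, Theorem 5.1 shows that the relevant energy operator, which we again call $T$, is bounded on $L(p,\theta,q)$.

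*Existence.* Let $F\in L(p,\theta,q)$. By (2.8), the approximations $TF_m$ defined after (5.3) converge weakly in $L^1$ on bounded subsets of $U$. Hence $TF$ is a gradient and satisfies (2.6). In the Dirichlet case, its extension by zero is a gradient in $\mathbb R^{n+1}$, since this holds for each $TF_m$. So $TF$ is the gradient of a function with zero trace.

For the Dirichlet problem, let $H$ extend $f$ as in Lemma 5.3, and take
$$\nabla u=\nabla H+T(F-A\nabla H).$$
For the Neumann problem, let $H$ extend $\nabla\Delta^{-1}g$, and put $\Psi=(-\partial_tH,\operatorname{div}_\|H)$. This field is divergence free, and $\int_U\Psi\cdot\nabla\varphi=-\langle g,\varphi(\cdot,0)\rangle$. Take $\nabla u=T(F-\Psi)$. In both cases Lemma 5.3 gives the required estimate.

*Uniqueness.* Let $u$ be a solution with zero data. If $p<1$, then $L(p,\theta,q)\subset L(1,\theta-\sigma,q)$, and $(\theta-\sigma,1)$ lies in the same region. So we may assume $p\ge1$. Let $G$ be a test field and $\nabla v=T'G$. By (5.3) and the converse of Hölder's inequality, $v\in\dot W(p',1-\theta,q')$. Apply Lemma 6.2 to $u$ with $\Phi=A^T\nabla v-G$, and to $v$ with $\Phi=A\nabla u$. We find
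$$\int_UG\cdot\nabla u=\int_UA\nabla u\cdot\nabla v=0.$$
Since $G$ is arbitrary, $\nabla u=0$. ∎
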